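\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\limA}{\operatorname{lim}^1\mathbf A}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Nontrivial homeomorphisms: the exact hypothesis]{The exact hypothesis for nontrivial homeomorphisms of \v{C}ech--Stone remainders of manifolds}
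\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \v{C}ech--Stone remainder of a connected noncompact manifold of dimension at least two has a nontrivial homeomorphism if and only if the group $\RR^\NN/\mathrm{Fin}$ is not complete. We also prove that $C_b(X,A)/C_0(X,A)$ has nontrivial automorphisms for all flexible spaces $X$ and all nonzero C*-algebras $A$ if and only if the derived limit $\limA$ is nonzero. Both conditions follow from $\mathfrak d=\aleph_1$, and they are not equivalent in ZFC.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a locally compact noncompact Polish space. A homeomorphism of $X^*=\beta X\setminus X$ is \emph{trivial} if it is induced by a homeomorphism between two cocompact subsets of $X$. Under the Continuum Hypothesis (CH), nontrivial homeomorphisms were found by Rudin for $X=\NN$ (\cite{Rudin}), by Yu for $X=\RR$ (see \cite[\S 9]{Hart}), and for further classes of spaces in \cite{CF} and \cite{FS}.

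Vignati (\cite{V17}) reached all manifolds, through the larger class of flexible spaces (Definition~\ref{def:flexible}). He showed that if $\mathfrak d=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$, then
\[
Q(X,A)=C_b(X,A)/C_0(X,A)
\]
has $2^{\aleph_1}$ automorphisms for every flexible $X$ and every nonzero C*-algebra $A$. As $Q(X,\CC)=C(X^*)$, nontrivial homeomorphisms then exist by counting. He later proved that the forcing axioms $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$ make all homeomorphisms of $X^*$ trivial, for every $X$ (\cite[Theorem C]{V22}). To our knowledge these are still the best results for $\RR^n$ with $n\geq2$; see the surveys \cite{FGVV} and \cite{Farah26}.

We close the gap between them by finding a hypothesis that is necessary and sufficient. Let $\nabla\RR=\RR^\NN/\mathrm{Fin}$ be the group of real sequences modulo eventual equality. It is a topological group, a basic neighbourhood of $0$ being the set of sequences eventually bounded in absolute value by a given sequence of positive reals. Our manifolds are topological, second countable and of positive dimension, and they may have boundary.

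\begin{theoremi}\label{thm:A}
The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\nabla\RR$ is not complete;
\item $M^*$ has a nontrivial homeomorphism for every noncompact manifold $M$;
\item $(\RR^2)^*$ has a nontrivial homeomorphism;
\item $M^*$ has a nontrivial homeomorphism for some connected noncompact manifold $M$ of dimension at least $2$.
\end{enumerate}
\end{theoremi}

For the whole class of flexible spaces the exact hypothesis is $\limA\neq0$, the obstruction to the additivity of strong homology discovered by Marde\v{s}i\'c and Prasolov (\cite{MP}). We recall it in Section~\ref{sec:prel}. Following \cite{CF}, we call an automorphism $\Psi$ of $Q(X,A)$ \emph{trivial} if the set of pairs of contractions $(g,h)$ with $\Psi[g]=[h]$ is Borel for the topology of uniform convergence on compact sets.

\begin{theoremi}\label{thm:B}
The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
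\item $\limA\neq0$;
\item $Q(X,A)$ has a nontrivial automorphism for every flexible $X$ and every nonzero C*-algebra $A$;
\item $X^*$ has a nontrivial homeomorphism for every flexible $X$.
\end{enumerate}
If $\mathfrak d=\aleph_1$, then each algebra in (2) has at least $2^{\aleph_1}$ nontrivial automorphisms, and $M^*$ has exactly $2^{\aleph_1}$ homeomorphisms for every connected noncompact manifold $M$ of dimension at least $2$.
\end{theoremi}

Thus $2^{\aleph_0}<2^{\aleph_1}$ is not needed for nontriviality, and the number $2^{\aleph_1}$ in Vignati's theorem cannot be raised. In the random and Sacks models, for instance, $(\RR^2)^*$ has only $\mathfrak c=2^{\aleph_0}$ homeomorphisms, and yet some are nontrivial. The hypothesis $\mathfrak d=\aleph_1$ is not necessary either, since $\limA\neq0$ is consistent with $\mathrm{MA}_{\aleph_1}$ (\cite{Tod}).

One would like to merge the two theorems, by putting $\limA\neq0$ in place of condition (1) of Theorem~\ref{thm:A}. This is impossible.

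\begin{theoremi}\label{thm:C}
Each of the following is relatively consistent with ZFC:
\begin{enumerate}[label=(\arabic*)]
\item the conditions of Theorem~\ref{thm:A} hold and those of Theorem~\ref{thm:B} fail;
\item $2^{\aleph_0}<2^{\aleph_1}$ and the conditions of both theorems fail.
\end{enumerate}
\end{theoremi}

Our automorphisms are limits of trivial ones, as in \cite{V17}. This method goes back to \cite{Farah11} and to \cite{CF}, where it was tied to derived limits. The main new step is the converse. In dimension at least two, the points of a closed discrete set can be joined to infinity by disjoint rays. Each ray survives in the remainder, although its initial point does not, and this lets us recover a homeomorphism of $X^*$ one point at a time.

Some further ideas are borrowed. The fibres $F_u$ below are standard in the study of $\RR^*$ (\cite{Hart}, \cite{DH}). Theorem~\ref{thm:C}(1) uses a forcing modelled on Hechler's for adding a tower (\cite{Hechler}), and a chain argument in the spirit of Hjorth's turbulence (\cite{Hjorth}). Theorem~\ref{thm:C}(2) is a real-valued version of Kamo's theorem that $\limA=0$ in the Cohen model (\cite{Kamo}).

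Section~\ref{sec:prel} fixes notation. We construct automorphisms in Section~\ref{sec:constr}, complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:conv}, and prove Theorem~\ref{thm:C} in Section~\ref{sec:models}.

\section{Preliminaries and notation}\label{sec:prel}
Throughout, $X$ is a locally compact noncompact Polish space, with a compatible metric $d$ whose closed bounded sets are compact. ``Almost all'' means all but finitely many. The letter $\epsilon$ denotes a sequence of positive reals, and $u$ a free ultrafilter on $\NN$.

For metric spaces $(Z_n,d_n)$, let $\nabla Z_n$ be $\prod_nZ_n$ modulo eventual equality. We write $\nabla Z$ if all $Z_n$ equal $Z$. Two elements $y,z$ are \emph{$\epsilon$-close} if $d_n(y_n,z_n)\leq\epsilon_n$ for almost all $n$. These relations define a Hausdorff uniformity, which does not depend on the metrics when the $Z_n$ are compact. If $Z_n'\subseteq Z_n$ are closed, then $\nabla Z_n'$ is closed in $\nabla Z_n$. An \emph{$\epsilon$-approximation} to a Cauchy net is an element that is $\epsilon$-close to all sufficiently late terms of the net.

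For $f\in\NN^\NN$ let $I_f=\{(n,m)\in\NN^2\mid m\leq f(n)\}$. A family of functions $c_f\colon I_f\to Z$, for $f\in\NN^\NN$, is \emph{coherent} if any two agree at almost all points of their common domain. A function $c\colon\NN^2\to Z$ \emph{trivializes} the family if it agrees with each $c_f$ at almost all points of $I_f$, and the family is \emph{trivial} if such a $c$ exists. By \cite{MP}, $\limA=0$ if and only if every $\mathbb Z$-valued coherent family is trivial; the reader may take this as the definition. By \cite{DSV}, $\mathfrak d=\aleph_1$ implies $\limA\neq0$. Here $\mathfrak d$ is the cofinality of $\NN^\NN$ under eventual domination $\leq^*$.

\begin{proposition}\label{prop:principles}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $\limA=0$ if and only if $\nabla 2^\NN$ is complete, if and only if every $2$-valued coherent family is trivial. In this case every coherent family with values in a set of size at most $\mathfrak c$ is trivial.
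\item $\nabla\RR$ is complete if and only if $\nabla[0,1]$ is. In this case $\nabla Z_n$ is complete for all compact metric spaces $Z_n$, and $\limA=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be compact metric, and represent the elements of $\nabla(Z^\NN)$ by functions on $\NN^2$. Restriction to the countable set $I_f$ maps $\nabla(Z^\NN)$ to a copy of $\nabla Z$. A net is Cauchy, or converges to $c$, exactly when the same holds after each such restriction. Hence a $Z$-valued coherent family, with its members extended arbitrarily to $\NN^2$, is a Cauchy net whose limits are its trivializations. If $\nabla Z$ is complete, every Cauchy net is equivalent to one of this form: let $c_f$ be the limit of its restrictions to $I_f$.

Taking $Z=2$ identifies the completion of $\nabla2^\NN$ with the set of $2$-valued coherent families, modulo finite changes in each member. The trivial families correspond to $\nabla2^\NN$ itself. Taking $Z=2^\NN\cong Z^\NN$ shows that if $\nabla2^\NN$ is complete, then all $2^\NN$-valued coherent families are trivial. Enlarging the set of values does not affect the triviality of a family, so (1) follows.

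The space $\nabla[0,1]$ is closed in $\nabla\RR$, and every Cauchy net in $\nabla\RR$ lies eventually in a translate of it. This gives the equivalence in (2). If $\nabla[0,1]$ is complete, so is its closed subspace $\nabla2^\NN$. By (1) and the first paragraph with $Z=[0,1]$, the space $\nabla([0,1]^\NN)$ is complete. Finally, every compact metric space embeds in $[0,1]^\NN$.
\end{proof}

For closed $F\subseteq X$, let $F^*$ be the part of $X^*$ in the closure of $F$. Interiors of subsets of $X^*$ are taken in $X^*$. We use the following consequences of Urysohn's lemma freely.
\begin{itemize}
\item $(F\cap G)^*=F^*\cap G^*$, and $F^*\subseteq G^*$ if and only if $F\setminus G$ is bounded.
\item If $F\subseteq\intr G$, then $F^*\subseteq\intr G^*$.
\item If $C\subseteq O\subseteq X^*$ with $C$ compact and $O$ open, there are closed sets $F\subseteq\intr G$ with $C\subseteq\intr F^*$ and $G^*\subseteq O$.
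\end{itemize}

A sequence $(F_k)$ of pairwise disjoint, possibly empty, closed sets is \emph{discrete} if each compact set meets only finitely many of them. We write $F$ for both the sequence and its union. For $S\subseteq\NN$ we put
\[
F_S=\bigcup_{k\in S}F_k,\qquad\text{and}\qquad F_u=\bigcap_{S\in u}F_S^*.
\]
The function with value $k$ on $F_k$ induces a continuous map $\iota_F\colon F^*\to\beta\NN$, with $\iota_F^{-1}(k)=F_k^*$ and $\iota_F^{-1}(u)=F_u$. Each $F_S^*$ is clopen in $F^*$. For points $y_k\in\beta X$ we write $y_u=\lim_{k\to u}y_k$.

\begin{lemma}\label{lem:fibres}
Let $F$ be a discrete sequence.
\begin{enumerate}[label=(\arabic*)]
\item $F_u$ has empty interior.
\item If each $F_k$ is connected, so is $F_u$.
\item Let $y_k,y_k'\to\infty$ in $X$. If the $F_k$ are compact and $y_u\in F_u$ for all $u$, then $y_k\in F_k$ for almost all $k$. If $y_u=y'_u$ for all $u$, then $y_k=y_k'$ for almost all $k$.
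\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $D^*\subseteq F_u$ for an infinite closed discrete set $D$. Then $\{k\mid D\cap F_k\neq\emptyset\}$ is infinite and almost contained in every $S\in u$, which is impossible.

(2) Let $g\colon\beta X\to[0,1]$ be continuous and $\{0,1\}$-valued on $F_u$. By compactness, $g$ omits $1/2$ on $F_S$ for some $S\in u$. For each $k\in S$ we have $g<1/2$ on $F_k$ or $g>1/2$ on $F_k$, and one alternative holds on a set in $u$. So $g$ is constant on $F_u$.

(3) If $y_k\notin F_k$ infinitely often, choose recursively an infinite $S$ such that $y_k\notin F_l$ for all $k,l\in S$. The closed sets $\{y_k\mid k\in S\}$ and $F_S$ are disjoint, so $y_u\notin F_u$ when $S\in u$. The second assertion is proved in the same way.
\end{proof}

The two notions of triviality agree where both apply.

\begin{lemma}\label{lem:borel}
A homeomorphism of $X^*$ is trivial if and only if the dual automorphism of $Q(X,\CC)$ is trivial.
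\end{lemma}
\begin{proof}
If $H$ induces the homeomorphism, the relevant set of pairs is given by the Borel condition that $g\circ H-h$ vanishes at infinity. Conversely, that a given Borel set defines an automorphism is a $\Pi^1_2$ statement. That this automorphism is induced by a homeomorphism between cocompact sets is a $\Sigma^1_2$ statement. By Shoenfield's absoluteness theorem the first persists to a forcing extension satisfying $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$. The second holds there by \cite[Theorem C]{V22}, and so it holds in the ground model.
\end{proof}

For compact $Y\subseteq X$, let $\Homeo_{\bd}(Y)$ be the Polish group of homeomorphisms of $Y$ that fix each point of the boundary of $Y$ in $X$. We equip it with the uniform metric. The next definition restates \cite[Definition 2.1]{V17}.

\begin{definition}\label{def:flexible}
$X$ is \emph{flexible} if there is a discrete sequence of compact sets $Y_n\subseteq X$ such that the identity is not isolated in any of the groups $\Homeo_{\bd}(Y_n)$.
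\end{definition}

\section{The construction}\label{sec:constr}

\begin{theorem}\label{thm:constr}
Let $(Y_n)$ be a discrete sequence of nonempty compact subsets of $X$, let $Z_n\subseteq\Homeo_{\bd}(Y_n)$ be compact and nonempty, and let $A$ be a nonzero C*-algebra. There is an injection $\zeta\mapsto\Psi_\zeta$ from the completion of $\nabla Z_n$ into $\Aut(Q(X,A))$ such that $\Psi_\zeta$ is nontrivial whenever $\zeta\notin\nabla Z_n$.
\end{theorem}
\begin{proof}
For $z\in\prod Z_n$, let $h_z\in\Homeo(X)$ be $z_n$ on $Y_n$ and the identity elsewhere. The automorphism $\Psi_z[g]=[g\circ h_z]$ depends only on the class of $z$ in $\nabla Z_n$. Given $g\in C_b(X,A)$, uniform continuity provides $\epsilon$ such that, for $s,t\in Z_n$ at distance at most $\epsilon_n$, both $g\circ s-g\circ t$ and $g\circ s^{-1}-g\circ t^{-1}$ have norm at most $2^{-n}$ on $Y_n$. So $\Psi_z[g]$ and $\Psi_z^{-1}[g]$ do not change when $z$ is replaced by an $\epsilon$-close element.

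Let $(z^i)$ be a Cauchy net representing $\zeta$. For each $b\in Q(X,A)$, the nets $\Psi_{z^i}(b)$ and $\Psi_{z^i}^{-1}(b)$ are eventually constant. Their eventual values depend only on $\zeta$ and define two mutually inverse $*$-homomorphisms. Let $\Psi_\zeta$ be the first.

Suppose that $A=\CC$, and let $\phi_\zeta\in\Homeo(X^*)$ be dual to $\Psi_\zeta$. It is the pointwise limit of the maps $\beta h_{z^i}\restriction X^*$. If $z$ is an $\epsilon$-approximation to $(z^i)$ and $x_n\in Y_n$, we therefore have, for all $u$,
\begin{equation}\label{eq:ball}
\phi_\zeta(x_u)\in E_u,\quad\text{where }E_n=\{y\in Y_n\mid d(y,z_n(x_n))\leq\epsilon_n\}.
\end{equation}
If $\zeta\neq\zeta'$, then for some $\epsilon$ their nets have $\epsilon$-approximations $z,z'$ that are not $2\epsilon$-close. Choose $x_n\in Y_n$ with $d(z_n(x_n),z_n'(x_n))>2\epsilon_n$ for infinitely many $n$. By \eqref{eq:ball}, $\phi_\zeta\neq\phi_{\zeta'}$.

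Suppose that $\phi_\zeta$ is induced by a continuous map $H$ from a cocompact subset of $X$ into $X$. For large $n$ choose $w_n\in Z_n$ at minimal uniform distance from $H\restriction Y_n$. Given $\epsilon$ and an $\epsilon$-approximation $z$, choose $x_n\in Y_n$ maximizing $d(H(x_n),z_n(x_n))$. By \eqref{eq:ball} and Lemma~\ref{lem:fibres}(3), this maximum is at most $\epsilon_n$ for almost all $n$. Hence $w$ is $2\epsilon$-close to $z$. As $\epsilon$ was arbitrary, $\zeta=w\in\nabla Z_n$. With Lemma~\ref{lem:borel}, this settles the case $A=\CC$.

In general, fix $a\in A$ of norm one. The map $g\mapsto ga$ from $C_b(X)$ to $C_b(X,A)$ is continuous for uniform convergence on compact sets. It induces an injection $Q(X,\CC)\to Q(X,A)$ intertwining the two automorphisms called $\Psi_\zeta$. So injectivity and nontriviality pass from $\CC$ to $A$.
\end{proof}

The proof shows that for $\zeta\notin\nabla Z_n$ no continuous self-map of $X$ induces $\phi_\zeta$. Thus $\phi_\zeta$ is also nontrivial in the sense used in \cite{V17}.

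\begin{corollary}\label{cor:exist}
Let $A$ be a nonzero C*-algebra.
\begin{enumerate}[label=(\arabic*)]
\item If $X$ is a manifold and $\nabla\RR$ is not complete, then $Q(X,A)$ has a nontrivial automorphism.
\item If $X$ is flexible and $\limA\neq0$, then $Q(X,A)$ has a nontrivial automorphism. If $\mathfrak d=\aleph_1$, it has at least $2^{\aleph_1}$ of them.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), let the $Y_n$ be closed coordinate balls and let $Z_n$ be the arc of maps $x\mapsto|x|^tx$, for $t\in[0,1]$. In (2), $\Homeo_{\bd}(Y_n)$ is a Polish space without isolated points, so it contains a Cantor set $Z_n$. In both cases Proposition~\ref{prop:principles} shows that $\nabla Z_n$ is not complete, and Theorem~\ref{thm:constr} applies.

Assume $\mathfrak d=\aleph_1$, and fix a cofinal sequence $(f_\alpha)_{\alpha<\omega_1}$ in which each function eventually strictly exceeds each earlier one. For $\alpha<\omega_1$ and $\sigma\in2^\alpha$ choose $c_\sigma\colon I_{f_\alpha}\to2$, coherently along branches, so that $c_{\sigma0}$ and $c_{\sigma1}$ differ infinitely often. This is possible at limit levels because countable coherent families are trivial. So the completion of $\nabla2^\NN$ has at least $2^{\aleph_1}$ elements. It is a group, and $\nabla2^\NN$ is a proper subgroup by \cite{DSV}. The complement of this subgroup therefore has at least $2^{\aleph_1}$ elements.
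\end{proof}

\section{The converse}\label{sec:conv}
A \emph{ray} in $X$ is the image of a proper continuous map $[0,\infty)\to X$.

\begin{definition}
A discrete sequence of points $(x_k)$ is \emph{anchored} if there is a discrete sequence of rays $(R_k)$ with $x_k\in R_k$.
\end{definition}

A locally connected space \emph{has no local cut points} if every connected open set stays connected when a point is removed. It then stays connected when a closed discrete set is removed. Manifolds of dimension at least $2$ have no local cut points.

We need two classical facts about a locally compact, locally connected, separable metric space $M$. First, each point has arbitrarily small connected open neighbourhoods with locally connected closure (\cite[Chapter I, \S15]{Why42}). The second is the $n$-arc theorem (\cite{Why48}; see also \cite[Theorem 1]{Tym}). Let $P,T\subseteq M$ be disjoint closed sets, and suppose that whenever $|F|<n$ some connected subset of $M\setminus F$ meets both. Then there are $n$ disjoint arcs in $M$ from $P$ to $T$.

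\begin{lemma}\label{lem:rays}
If $X$ is connected, locally connected and has no local cut points, then every discrete sequence $D$ of points of $X$ is anchored.
\end{lemma}
\begin{proof}
Let $K\subseteq X$ be compact. The union $G$ of the unbounded components of $X\setminus K$ is open and cocompact. Cover its boundary by finitely many connected open sets of diameter at most $1$ that meet $G$ and have locally connected closures, and add these sets to $G$. The resulting open set has a locally connected closure, and all its components are unbounded. Taking larger and larger $K$, we obtain cocompact open sets $O_j$ with these two properties, whose closures $X_j$ satisfy
\[
O_0=X,\qquad X_{j+1}\subseteq O_j,\qquad\textstyle\bigcap_jX_j=\emptyset.
\]

We build the rays in stages. At stage $j$, let $P\subseteq X_j\setminus X_{j+1}$ be the finite set consisting of the points of $D\cap(X_j\setminus X_{j+1})$ and the final points of the arcs chosen at stage $j-1$. Put $M=X_j\setminus(D\cap X_{j+1})$ and $T=X_{j+1}\setminus D$. If $|F|<|P|$, pick $a\in P\setminus F$. A connected neighbourhood of $a$ in $M\setminus F$ meets $C\setminus(F\cup D)$ for some component $C$ of $O_j$. The latter set is connected and unbounded, so it meets $T$. The $n$-arc theorem gives disjoint arcs in $M$ from all points of $P$ to $T$. Stop each at its first point in $X_{j+1}$. This point is on the boundary of $X_{j+1}$, hence outside $X_{j+2}$, and it is not in $D$.

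Concatenating the arcs gives disjoint rays starting at the points of $D$. A ray starting in $X_j$ stays in $X_j$, so these rays form a discrete sequence.
\end{proof}

The next lemma is the key step. It uses no set-theoretic hypothesis.

\begin{lemma}\label{lem:index}
Let $X$ be locally connected, let $\phi\in\Homeo(X^*)$, and let $D=(x_k)$ be anchored. For all sufficiently small compact neighbourhoods $B_k$ of $x_k$, there is a discrete sequence $K$ of compact sets such that
\[
\phi(D^*)\subseteq\intr K^*\qquad\text{and}\qquad K_u=K^*\cap\phi(B_u)\text{ for all }u.
\]
\end{lemma}
\begin{proof}
Fix a discrete sequence of rays $R_k\ni x_k$, and a discrete sequence of closed neighbourhoods $W_k$ of the $R_k$. ``Sufficiently small'' will mean $B_k\subseteq W_k$. By local connectedness there is a set $F$, the union of a locally finite family $\mathcal F$ of continua, with
\[
\phi(R^*)\subseteq\intr F^*\qquad\text{and}\qquad F^*\subseteq\phi(W^*).
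\]
The components of $F$ form a discrete sequence. Let $\tau=\iota_W\circ\phi^{-1}\colon F^*\to\beta\NN$. Choose $p_k\in\phi(R_k^*)$. Then $\tau(p_k)=k$, $\tau(p_u)=u$ and $p_u\in\phi(R_u)$.

\begin{claim}
For each $k$ there is a component $C_k$ of $F$ with $p_k\in C_k^*$, and the map $k\mapsto C_k$ is finite-to-one.
\end{claim}
\begin{proof}
Choose a closed neighbourhood $T$ of $R_k$ with $\phi(T^*)\subseteq F^*$ that is a locally finite union of continua meeting $R_k$. Let $T_t$ be the union of those continua that the ray meets after time $t$. The sets $T_t$ are closed and connected, they decrease to the empty set, and each $T\setminus T_t$ is bounded. So $T^*$ is the decreasing intersection of their closures in $\beta X$, and it is connected. Thus $\phi(T^*)$ is a connected neighbourhood of $p_k$. It lies in one fibre of $\iota_F$, and by Lemma~\ref{lem:fibres}(1) this fibre is the remainder of a component of $F$.

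Let $C$ be a component of $F$. If we delete finitely many members of $\mathcal F$, the union of the remaining members contained in $C$ has finitely many components. Indeed, unless it is all of $C$, each of its components meets a deleted member. A clopen subset of $C^*$ is given by a continuous function $C\to[0,1]$ that omits $1/2$ off a compact set. So it is the remainder of a union of components obtained from such a deletion. Hence $C^*$ has only countably many clopen subsets. But for $S\subseteq\{k\mid C_k=C\}$ the clopen sets $C^*\cap\tau^{-1}(\overline S)$ are distinct. Therefore $\{k\mid C_k=C\}$ is finite.
\end{proof}

\begin{claim}
For almost all $k$, the map $\tau$ has constant value $k$ on $C_k^*$.
\end{claim}
\begin{proof}
Otherwise there are an infinite $S$, on which $k\mapsto C_k$ is injective, and points $q_k\in C_k^*$ with $\tau(q_k)\neq k$ for $k\in S$. Among uncountably many almost disjoint infinite subsets of $S$, one belongs to none of the free ultrafilters of the form $\tau(q_k)$. Replace $S$ by this subset. The graph on $S$ that joins $k$ to $\tau(q_k)$ whenever $\tau(q_k)\in S$ has no complete subgraph on four vertices. By Ramsey's theorem we may shrink $S$ so that it has no edges.

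Now $\tau(q_k)\notin\overline S$ for all $k\in S$. Take $u$ containing $S$. Then $\tau(q_u)\notin\overline S$, whereas $\tau(p_u)=u\in\overline S$. But $p_u$ and $q_u$ lie in the fibre over $u$ of the discrete sequence $(C_k)_{k\in S}$, which is connected by Lemma~\ref{lem:fibres}(2). Since $\beta\NN$ is totally disconnected, this is a contradiction.
\end{proof}

Let $V_k=\emptyset$ for the finitely many exceptional $k$, and $V_k=C_k$ for the others. The latter components are distinct, so $V$ is a discrete sequence and $V^*$ is clopen in $F^*$. We have $\tau=\iota_V$ on each $V_k^*$. The same holds on each $V_u$, which is connected and contains $p_u$. The connected set $\phi(R_u)\subseteq F^*$ contains both $p_u$ and $\phi(x_u)$. Therefore
\[
\phi(D^*)\subseteq V^*\cap\intr F^*\subseteq\intr V^*.
\]
Choose a closed $L$ with $\phi(D^*)\subseteq\intr L^*$ and $L^*\subseteq\phi(B^*)$, and let $K_k=V_k\cap L$. Then $\phi(D^*)\subseteq\intr K^*$, and on $K^*$ we have $\iota_K=\tau=\iota_B\circ\phi^{-1}$. This gives the formula for $K_u$. Since $\iota_B$ takes no value in $\NN$, it also shows that $K_k^*=\emptyset$, that is, $K_k$ is compact.
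\end{proof}

\begin{lemma}\label{lem:small}
In the situation of Lemma~\ref{lem:index}, suppose that $X$ has finite covering dimension. For every $\epsilon$ there are compact sets $E_k\subseteq K_k$ of diameter at most $\epsilon_k$ with $\phi(D^*)\subseteq\intr E^*$. In particular, $\phi(x_u)\in E_u$ for all $u$.
\end{lemma}
\begin{proof}
Let $m=\dim X$. By Ostrand's theorem (\cite[Theorem 3.2.4]{Eng}), there are compact sets $G_k^0,\dots,G_k^m\subseteq K_k$ whose relative interiors cover $K_k$, each a finite disjoint union of compact sets of diameter at most $\epsilon_k$. Call these small sets \emph{pieces}. The relative interiors of the sets $(G^i)^*$ cover $K^*$.

Fix $u$, put $p=\phi(x_u)\in K_u$, and choose $i$ with $p\in\intr(G^i)^*$. By local connectedness there are $S\in u$ and compact connected neighbourhoods $N_k\subseteq B_k$ of $x_k$ with $\phi(N_S^*)\subseteq(G^i)^*$. As $\phi(N_S^*)$ is a neighbourhood of $p$, there is a closed $L\subseteq G^i$ with $p\in L^*\subseteq\phi(N_S^*)$. The set of $k$ with $L\cap K_k\neq\emptyset$ belongs to $u$. For such $k$ pick $y_k\in L\cap K_k$, and let $P_k$ be the piece of $G_k^i$ containing $y_k$. For other $k$ let $P_k=\emptyset$. Then
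\[
y_u\in L^*\cap K_u\subseteq\phi(N_S^*\cap B_u)=\phi(N_u).
\]
So the connected set $\phi(N_u)\subseteq(G^i)^*$ meets $P^*$, which is clopen in $(G^i)^*$. It follows that $p\in P^*$, and hence $p\in\intr P^*$.

By compactness of $\NN^*$, there are a partition $\NN=S_1\cup\dots\cup S_l$ and such sequences $P^1,\dots,P^l$ with $\phi(x_u)\in\intr(P^j)^*$ whenever $S_j\in u$. Put $E_k=P_k^j$ for $k\in S_j$. This works because, when $S_j\in u$, the point $\phi(x_u)$ is also interior to $K_{S_j}^*$.
\end{proof}

It remains to pass from sequences to the whole space.

\begin{lemma}\label{lem:glue}
Assume $\limA=0$, and let $\Omega\subseteq X$ be countable and dense. Suppose that for every $\phi\in\Homeo(X^*)$ and every discrete sequence $(x_k)$ in $\Omega$ there are $y_k\to\infty$ with $\phi(x_u)=y_u$ for all $u$. Then all homeomorphisms of $X^*$ are trivial.
\end{lemma}
\begin{proof}
Fix $\phi$ and a point $o\in X$. Identify $\Omega$ with a subset of $\NN^2$ so that the points with $n\leq d(o,x)<n+1$ have first coordinate $n$. The subsets of $\Omega$ that are closed and discrete in $X$ are then exactly those contained in some $I_f$. The hypothesis gives a map $\Omega\cap I_f\to X$ for each $f$ (arbitrary if $\Omega\cap I_f$ is finite), which we extend to $I_f$ with value $o$. These maps are coherent by Lemma~\ref{lem:fibres}(3). By Proposition~\ref{prop:principles}(1) they have a trivialization, whose restriction to $\Omega$ we call $h$. For $g\in C_b(X)$ choose $g'\in C_b(X)$ representing $g\circ\phi$ on $X^*$. Then
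\begin{equation}\label{eq:h}
h(x)\to\infty\quad\text{and}\quad g(h(x))-g'(x)\to0\qquad\text{as }x\to\infty\text{ in }\Omega.
\end{equation}

Let $\Lambda$ be the closure of the graph of $h$ in $X\times(X\cup\{\infty\})$. All its sections $\Lambda_x$ are nonempty. Suppose that $\infty\in\Lambda_{x_k}$ for some $x_k\to\infty$. Choose $x_{k,j}\in\Omega$ within $2^{-j}$ of $x_k$ so that all the points $h(x_{k,j})$ are distinct and form a closed discrete set. Take $g\in C_b(X)$ with $g(h(x_{k,j}))=(-1)^j$. By \eqref{eq:h}, $g'(x_k)$ tends to both $1$ and $-1$, which is absurd.

So $\Lambda_x\subseteq X$ for $x$ off a compact set, and by continuity \eqref{eq:h} remains true with any point of $\Lambda_x$ in place of $h(x)$. If $x_k\to\infty$ and $y_k,y_k'\in\Lambda_{x_k}$, we get $y_u=\phi(x_u)=y_u'$ for all $u$. By Lemma~\ref{lem:fibres}(3), $\Lambda_x$ is a single point $H(x)\in X$ for $x$ off a compact set. The map $H$ is continuous, because its graph is closed and $X\cup\{\infty\}$ is compact. It induces $\phi$.

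Likewise some continuous $H'$ induces $\phi^{-1}$. By Lemma~\ref{lem:fibres}(3), $H'H$ and $HH'$ are the identity off a compact set. So $H$ restricts to a homeomorphism between cocompact sets.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $X$ be connected, locally connected, finite-dimensional and without local cut points. Then $|\Homeo(X^*)|\leq2^{\mathfrak d}$. If $\nabla\RR$ is complete, then all homeomorphisms of $X^*$ are trivial.
\end{theorem}
\begin{proof}
Fix $\phi\in\Homeo(X^*)$ and a discrete sequence $D=(x_k)$, which is anchored by Lemma~\ref{lem:rays}. Take $K$ from Lemma~\ref{lem:index} and, for each $\epsilon$, take $E^\epsilon$ from Lemma~\ref{lem:small}. Every $g\in C_b(X)$ is uniformly continuous on each $K_k$, so it is constant on $E_u^\epsilon$ when $\epsilon$ is small enough. Hence $\phi\restriction D^*$ is determined by the sequences $E^\epsilon$, for $\epsilon$ in a fixed coinitial family of size $\mathfrak d$. Moreover, $\mathfrak d$ many sets of the form $D^*$ have dense union in $X^*$: use the sets $\Omega\cap I_f$ from the previous proof, for $f$ in a cofinal family. So there are at most $\mathfrak c^{\mathfrak d}=2^{\mathfrak d}$ possibilities for $\phi$.

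Suppose that $\nabla\RR$ is complete. For any $\epsilon$ and $\epsilon'$ we have $E^\epsilon_u\cap E^{\epsilon'}_u\neq\emptyset$ for all $u$, so $E_k^\epsilon\cap E_k^{\epsilon'}\neq\emptyset$ for almost all $k$. Points $y_k^\epsilon\in E_k^\epsilon$ therefore form a Cauchy net in $\nabla K_k$, where we ignore finitely many empty $K_k$. By Proposition~\ref{prop:principles}(2) this net has a limit $y$. Given $g\in C_b(X)$, for small enough $\epsilon$ the oscillation of $g$ on $E_k^\epsilon\cup\{y_k\}$ tends to $0$. Thus $\phi(x_u)=y_u$ for all $u$. Since $\limA=0$ by Proposition~\ref{prop:principles}(2), Lemma~\ref{lem:glue} applies.
\end{proof}

For Theorem~\ref{thm:B} we need a flexible space in which these Cauchy nets converge for topological reasons.

\begin{theorem}\label{thm:example}
There is a flexible space $X$ such that, if $\limA=0$, all homeomorphisms of $X^*$ are trivial.
\end{theorem}
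\begin{proof}
In each $T_n=[3n,3n+1]\times[0,1]$ choose disjoint closed squares $S_{n,m}$, for $m\in\NN$, with diameters tending to $0$. Let $g_{n,m}\in\Homeo(\RR^2)$ move each interior point of $S_{n,m}$ horizontally to the right and fix all other points.

Let $(O_j)$ be a base of nonempty open sets of the plane, and choose distinct horizontal lines $\ell_j$ meeting $O_j$. We mark pairs of points on $\ell_j$ as follows. If $O_j$ meets the interior of no $S_{n,m}$, mark one pair in $O_j\cap\ell_j$ of diameter at most $2^{-j}$. Otherwise we may assume that some $a\in O_j\cap\ell_j$ is interior to some $S_{n,m}$. Put $g=g_{n,m}$, take $b$ strictly between $a$ and $g(a)$, and mark the pairs $\{g^i(a),g^i(b)\}$ for $i\in\mathbb Z$. Their diameters are bounded by $|g^{i+1}(a)-g^i(a)|$, which tends to $0$ as $|i|\to\infty$. So we can take $b$ close enough to $a$ that all of them are at most $2^{-j}$.

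The marked pairs are disjoint, have dense union, and are permuted by every $g_{n,m}$. Only finitely many have diameter above any given positive number. Let $\rho\colon\RR^2\to X$ be the quotient map collapsing each marked pair to a point, and let $\Omega$ be the countable dense set of these points. The map $\rho$ is closed with finite fibres, so $X$ is a noncompact, locally compact, locally connected Polish space. It is finite-dimensional, since $X\setminus\Omega$ embeds in the plane. The sets $\rho(T_n)$ and the homeomorphisms induced by the $g_{n,m}$ show that $X$ is flexible.

Fix $\phi\in\Homeo(X^*)$ and a discrete sequence $D=(x_k)$ in $\Omega$, say $x_k=\rho(a_k)=\rho(b_k)$ with $a_k\neq b_k$. Choose $o\in\RR^2$ on no line through two marked points. The images of the half-lines that start at $a_k$ and point away from $o$ show that $D$ is anchored. Let $B_k^0$ and $B_k^1$ be the images of closed discs around $a_k$ and $b_k$. Take these so small that $B_k^0\cap B_k^1=\{x_k\}$ and Lemma~\ref{lem:index} applies to $B_k=B_k^0\cup B_k^1$, giving $K$.

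The closed sets $B_u^0$ and $B_u^1$ cover $B_u$ and meet only in $x_u$, which is isolated in neither. So removing $x_u$ disconnects every neighbourhood of $x_u$ in $B_u$. By Lemma~\ref{lem:index},
\begin{equation}\label{eq:cut}
\text{removing $\phi(x_u)$ disconnects each of its neighbourhoods in $K_u$.}
\end{equation}
Choose a closed $L\subseteq\intr K$ with $\phi(D^*)\subseteq\intr L^*$. Choose $r_k>0$ such that $\rho$ maps into $K_k$ every closed disc of radius $r_k$ centred in $\rho^{-1}(L\cap K_k)$. Let $F_k$ be the finite set of points of $K_k$ whose preimage has diameter at least $r_k$.

\begin{claim}
$\phi(D^*)\subseteq F^*$.
\end{claim}
\begin{proof}
Suppose that $p=\phi(x_u)\notin F^*$. Take a closed $L'\subseteq L\setminus F$ with $p\in\intr(L')^*$. By compactness there is $\epsilon$ such that every subset of $L'\cap K_k$ of diameter at most $\epsilon_k$ has preimage of diameter at most $r_k$. Take $E$ from Lemma~\ref{lem:small}. Let $\Delta_k$ be a closed disc of radius $r_k$ centred in $\rho^{-1}(E_k\cap L')$, or $\Delta_k=\emptyset$ if this set is empty. Put $N_k=\rho(\Delta_k)$. Then $E_k\cap L'\subseteq N_k\subseteq K_k$, so $N_u$ is a neighbourhood of $p$ in $K_u$.

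The points $y_u$ with $y_k\in N_k$ on a set in $u$ are dense in $N_u$. Let $y_u$ and $y_u'$ be two of them, both different from $p$. Any two points of a disc are joined in it by two arcs whose interiors are disjoint and contain no marked points. So there are continua $\Gamma_k,\Gamma_k'\subseteq N_k$ with $\Gamma_k\cap\Gamma_k'=\{y_k,y_k'\}$. The connected sets $\Gamma_u$ and $\Gamma_u'$ meet exactly in $\{y_u,y'_u\}$, so one of them omits $p$. Thus a dense subset of $N_u\setminus\{p\}$ lies in one of its components. So $N_u\setminus\{p\}$ is connected, contrary to \eqref{eq:cut}.
\end{proof}

Apply Lemma~\ref{lem:small} again, with $\epsilon_k$ smaller than all distances between distinct points of $F_k$. Since $\phi(x_u)\in E_u\cap F_u$ for all $u$, the set $E_k\cap F_k$ is a single point $y_k$ for almost all $k$, and $\phi(x_u)=y_u$. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

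\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Lemma~\ref{lem:borel} lets us pass between homeomorphisms of $X^*$ and automorphisms of $Q(X,\CC)$. In Theorem~\ref{thm:A}, (1) implies (2) by Corollary~\ref{cor:exist}. Clearly (2) implies (3) and (3) implies (4), and (4) implies (1) by Theorem~\ref{thm:rigid}.

In Theorem~\ref{thm:B}, (1) implies (2) by Corollary~\ref{cor:exist}, (3) is a special case of (2), and (3) implies (1) by Theorem~\ref{thm:example}. As noncompact manifolds are flexible, the final assertion follows from Corollary~\ref{cor:exist} and the bound in Theorem~\ref{thm:rigid}.
\end{proof}

\section{Two models}\label{sec:models}
We begin with a model in which $\nabla\RR$ is not complete and $\limA=0$. Assume CH. We define a finite support iteration $(\PP_\alpha)_{\alpha\leq\omega_2}$, and write $V_\alpha$ for the extension by $\PP_\alpha$. Step $\beta$ adds $f_\beta\in\NN^\NN$ and $x_\beta\in\QQ^\NN$. Let $J_\beta(n)$ be the open interval with centre $x_\beta(n)$ and radius $r_\beta(n)=2^{-f_\beta(n)}$. For finite $F$ put $J_F(n)=\bigcap_{\beta\in F}J_\beta(n)$, with $J_\emptyset(n)=\RR$.

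In $V_\alpha$, let $\bS_\alpha$ consist of the pairs $(s,F)$ such that $s$ is a finite sequence of rationals, $F\subseteq\alpha$ is finite, and $J_F(n)\neq\emptyset$ for all $n\geq|s|$. Put $(s',F')\leq(s,F)$ if
\[
s'\supseteq s,\qquad F'\supseteq F,\qquad s'(n)\in J_F(n)\text{ for }|s|\leq n<|s'|.
\]
At step $\alpha$ we force with the product of $\bS_\alpha$ and Hechler's $\sigma$-centred dominating real forcing. The first factor adds $x_\alpha$, the union of the sequences $s$. The second adds $f_\alpha$, which dominates $V_\alpha$. By induction,
\begin{equation}\label{eq:nested}
\text{if $\beta\leq\alpha$, then $x_\alpha(n)\in J_\beta(n)$ for almost all $n$.}
\end{equation}
Indeed, the inductive hypothesis makes $J_E(n)$ nonempty for almost all $n$, for every finite $E\subseteq\alpha$. So any ordinal below $\alpha$ can be added to the set $F$ of a condition after lengthening $s$.

Recall that a poset is \emph{Knaster} if every uncountable set of conditions has an uncountable pairwise compatible subset.

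\begin{lemma}\label{lem:knaster}
For $\delta<\omega_2$, the part of the iteration after step $\delta$ is Knaster in $V_{\delta+1}$. In particular, $\PP_{\omega_2}$ is ccc.
\end{lemma}
\begin{proof}
Work in $V_{\delta+1}$. Call a condition $p$ \emph{normal} if there are $N=N^p$ and a finite set $F=F^p$ containing $\delta$ such that:
\begin{itemize}
\item $x_\delta(n)\in J_{F\cap\delta}(n)$ for $n\geq N$, and the support of $p$ is $F\setminus(\delta+1)$;
\item for $\alpha$ in the support, $p(\alpha)$ consists of $(s_\alpha,F\cap\alpha)$, with $s_\alpha\in\QQ^N$, and a name for a Hechler condition with a specified stem.
\end{itemize}
Any such data define a condition, because $p\restriction\alpha$ forces $x_{\max(F\cap\alpha)}(n)\in J_{F\cap\alpha}(n)$ for $n\geq N$. We can increase $N$ by appending $x_\delta(N)$ to every $s_\alpha$. Using this and \eqref{eq:nested}, we can also add any ordinal to $F$.

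We show that normal conditions are dense, by induction on the length of the iteration. Limit stages are immediate. Let $\alpha$ be the largest element of the support of $p$. Take a normal $q_0\leq p\restriction\alpha$ that decides the $\bS_\alpha$-part $(s,E)$ and the Hechler stem of $p(\alpha)$, with $E\subseteq F^{q_0}$ and $|s|\leq N^{q_0}$. Next take a normal $q\leq q_0$, with $F^q\supseteq F^{q_0}$ and $N^q\geq N^{q_0}$, that decides a rational point of $J_E(n)$ for each $n\in[|s|,N^{q_0})$. Append these rationals to $s$. For $n\in[N^{q_0},N^q)$ append $x_{\max F^{q_0}}(n)$, which $q$ decides and forces into $J_E(n)$. If $s'$ is the result, then $q$, followed by $(s',F^q)$ and the Hechler part of $p(\alpha)$, is a normal extension of $p$.

Given uncountably many normal conditions, thin them out so that they share $N$, their sets $F$ form a $\Delta$-system, and their sequences $s_\alpha$ and Hechler stems agree on the root. Any two then have a common normal extension: unite the sets $F$, and take maxima of the Hechler side conditions. The last assertion is the case $\delta=0$, as $\PP_1$ is $\sigma$-centred.
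\end{proof}

Consequently, if $\delta\leq\omega_2$ has uncountable cofinality, every countable sequence of ground model objects in $V_\delta$ lies in an earlier model. In particular, $(f_\alpha)_{\alpha<\omega_2}$ is $\leq^*$-increasing and cofinal in $V_{\omega_2}$.

The next lemma is where the connectedness of intervals is used.

\begin{lemma}\label{lem:nofill}
Let $\delta<\omega_2$ have cofinality $\omega_1$, and let $(c_\alpha)_{\alpha<\delta}\in V_\delta$, where $c_\alpha\colon I_{f_\alpha}\to2$. If some condition of $\bS_\delta$ forces that this family has a trivialization, then it has one in $V_\delta$.
\end{lemma}
\begin{proof}
Let $\dot c$ be a name for a function $\NN^2\to2$, and let $q_0$ force that it is a trivialization. For $i\in\NN^2$ fix a countable maximal antichain $\mathcal A_i=\mathcal A_i^0\cup\mathcal A_i^1$ of $\bS_\delta$, where the members of $\mathcal A_i^e$ force $\dot c(i)=e$. Choose $\beta<\delta$ such that $(\mathcal A_i^e)_{i,e}\in V_\beta$ and $\bS_\beta$ contains $q_0$ and all members of these antichains.

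For $\beta\leq\gamma\leq\delta$, the poset $\bS_\gamma$ is a suborder of $\bS_\delta$ with the same compatibility relation: if $(t,E)$ extends both $(s,F)$ and $(s',F')$, so does $(t,F\cup F')$. Hence each $\mathcal A_i$ is maximal in $\bS_\gamma$. Say that a condition \emph{splits} $i$ if it is compatible with a member of $\mathcal A_i^0$ and with a member of $\mathcal A_i^1$. In $\bS_\delta$, this means that it does not decide $\dot c(i)$.

Some extension of $q_0$ forces $\dot c$ to agree with $c_\beta$ on a fixed cofinite set $I\subseteq I_{f_\beta}$. Call a condition \emph{good} if it extends $q_0$ and splits no element of $I$. Thus $\bS_\delta$ contains a good condition.

\begin{claim}
$\bS_\beta$ contains a good condition.
\end{claim}
\begin{proof}
Otherwise there is $\gamma\in[\beta,\delta)$ such that $\bS_\gamma$ contains no good condition, while $\bS_{\gamma+1}$ contains a good $q=(s,F\cup\{\gamma\})$, with $F\subseteq\gamma$. The model $V_\gamma[f_\gamma]$ contains $I$ and the antichains. Some $(t,E)$ in the generic filter on $\bS_\gamma$ forces over this model that $q$ is a good condition. We may assume that $F\subseteq E$ and $|t|\geq|s|$. Since $t$ determines $J_\gamma(n)$ for $n<|t|$, and extensions of good conditions are good, we may lengthen $s$ so that $|s|=|t|$.

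Work in $V_\gamma[f_\gamma]$. The condition $(s,E)\in\bS_\gamma$ extends $q_0$, so it splits some $i\in I$. Choose extensions $(s^\frown z,E')$ and $(s^\frown z',E')$ of it that lie below members of $\mathcal A_i^0$ and $\mathcal A_i^1$ respectively. By extending further, we have arranged that they have the same set $E'$ and sequences of the same length $N$. We index $z$ and $z'$ by $[|s|,N)$. As each $J_E(n)$ is an interval, there are rational vectors $z=z_0,z_1,\dots,z_l=z'$ with
\[
z_j(n)\in J_E(n)\quad\text{and}\quad|z_j(n)-z_{j+1}(n)|<r_\gamma(n)\qquad(|s|\leq n<N).
\]
Whether $(s^\frown z_j{}^\frown w,E'')$ is a condition extending $(s^\frown z_j,E')$ does not depend on $j$. Treating one $j$ at a time, we find a single such pair $w,E''$ for which all these conditions lie below members of $\mathcal A_i$. For some $j$, the $j$-th lies below a member of $\mathcal A_i^0$ and the next below a member of $\mathcal A_i^1$.

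Now $(t^\frown z_j{}^\frown w,E'')$ extends $(t,E)$. It forces that
\[
(s^\frown z_j{}^\frown w,\,E''\cup\{\gamma\})\qquad\text{and}\qquad(s^\frown z_{j+1}{}^\frown w,\,E''\cup\{\gamma\})
\]
are conditions, because $x_\gamma(n)\in J_{E''}(n)$ beyond their common length. It also forces that both extend $q$, because their entries after $s$ lie in $J_E(n)$ and at distance less than $r_\gamma(n)$ from $x_\gamma(n)$. So it forces that $q$ splits $i$, a contradiction.
\end{proof}

Let $q\in\bS_\beta$ be good. The set of $i$ split by $q$ belongs to $V_\beta$ and has finite intersection with $I_{f_\beta}$. As $f_\beta$ dominates $V_\beta$, this set lies in finitely many columns of $\NN^2$. On the other columns $q$ decides $\dot c$, and the decided values give a trivialization in $V_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Work in $V_{\omega_2}$. By \eqref{eq:nested}, $(x_\alpha)_{\alpha<\omega_2}$ is a Cauchy net in $\nabla\RR$. A limit $y$ would be $r_\alpha$-close to $x_\alpha$ for every $\alpha$. Take $\alpha$ with $y\in V_\alpha$. For $(s,F)\in\bS_\alpha$, the length of $J_F(n)$ exceeds $2r_\alpha(n)$ for almost all $n$, because $f_\alpha$ dominates $V_\alpha$. By genericity over $V_\alpha[f_\alpha]$, we have $|x_\alpha(n)-y(n)|>r_\alpha(n)$ infinitely often. So $\nabla\RR$ is not complete.

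Suppose that there is a nontrivial $2$-valued coherent family, and let $c_\alpha$ be its member with domain $I_{f_\alpha}$. Then $(c_\alpha)_{\alpha<\omega_2}$ has no trivialization. By CH and the ccc, each $\PP_\alpha$ with $\alpha<\omega_2$ has only $\aleph_1$ names for reals, up to equivalence. Closing off under names for the $c_\alpha$ and under witnesses to nontriviality, we find $\delta<\omega_2$ of cofinality $\omega_1$ such that $(c_\alpha)_{\alpha<\delta}$ belongs to $V_\delta$ and has no trivialization there. By Lemma~\ref{lem:nofill}, $\bS_\delta$ adds none.

Nor can a Knaster poset add one. Indeed, suppose that $\dot c$ is forced to be a trivialization. For $\alpha$ in a cofinal subset of $\delta$ of order type $\omega_1$, let $p_\alpha$ force that $\dot c$ agrees with $c_\alpha$ beyond column $k_\alpha$. Uncountably many $p_\alpha$ are pairwise compatible and share $k_\alpha=k$. The corresponding $c_\alpha$ agree with each other beyond column $k$, and their union there gives a trivialization without forcing.

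After $\bS_\delta$, the iteration continues with a $\sigma$-centred poset and then, by Lemma~\ref{lem:knaster}, a Knaster one. So $(c_\alpha)_{\alpha<\delta}$ has no trivialization in $V_{\omega_2}$. But any extension of $c_\delta$ to $\NN^2$ is one. This contradiction and Proposition~\ref{prop:principles}(1) give $\limA=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Add Cohen reals $h_\alpha\in\NN^\NN$, for $\alpha<\omega_2$, to a model $V$ of $\mathrm{CH}+2^{\aleph_1}>\aleph_2$. Then $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$. By Proposition~\ref{prop:principles}(2) it suffices to show that $\nabla\RR$ is complete.

Suppose that some Cauchy net has no limit. For $f\in\NN^\NN$ let $y^f$ be a $2^{-f}$-approximation to it, and let $J^f(n)$ be the closed interval with centre $y^f(n)$ and radius $2^{-f(n)}$. For all $f$ and $g$, the intervals $J^f(n)$ and $J^g(n)$ meet for almost all $n$. No $y$ is $3\cdot2^{-f}$-close to $y^f$ for all $f$. Closing off as above, we find a model $W=V[h_\alpha:\alpha<\delta]$ that contains $(y^f)_{f\in W}$ and satisfies this last statement.

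The reals $h=h_\delta$ and $y^h$ are added over $W$ by countably many of the remaining coordinates, that is, by a countable poset. For $f\in W$ choose a condition $p_f$ of this poset and $k_f\in\NN$ such that $p_f$ forces $J^f(n)\cap J^h(n)\neq\emptyset$ for $n\geq k_f$, and specifies no value $h(n)$ with $n\geq k_f$. In $W$ there is a $\leq^*$-cofinal set $\mathcal C$ on which $(p_f,k_f)$ has a constant value $(p,k)$.

Let $f,g\in\mathcal C$ and $n\geq k$. Extensions of $p$ make $h(n)$ arbitrarily large, so the closed intervals $J^f(n)$ and $J^g(n)$ are at distance $0$, and they meet. Hence the intervals $J^g(n)$, for $g\in\mathcal C$, have a common point $y(n)$, and we may take $y\in W$. Given $f\in W$, choose $g\in\mathcal C$ with $f\leq^*g$. Then
\[
|y(n)-y^f(n)|\leq2\cdot2^{-g(n)}+2^{-f(n)}\leq3\cdot2^{-f(n)}
\]
for almost all $n$, a contradiction.
\end{proof}

We end with the case that these methods leave open. If $\nabla\RR$ is not complete, then $\RR^*$ has nontrivial homeomorphisms by Theorem~\ref{thm:A}. We have not decided whether the converse holds for this particular space. No sequence in the line is anchored, so Lemma~\ref{lem:index} does not apply to it.

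\end{document}
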